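\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A short proof of the mean-field limit for non-exchangeable particle systems with adaptive weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}_+}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryszewska's mean-field limit for particle systems with adaptive weights on possibly sparse graphs. The expected inputs received by the agents form curves in one compact metric space. Once the agents are sorted, these inputs converge strongly in the label variable, and we can pass to the limit directly in the Vlasov equation. Tree-indexed observables, artificial viscosity and stability estimates for the limiting equation are not needed.
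\end{abstract}

\begin{center}
{\bf AMS subject classification:} 35Q83, 35Q70, 35Q49, 35R02
\end{center}

\noindent{\bf Keywords:} mean-field limit, adaptive weights, non-exchangeable systems, extended graphons, relabeling

\section{Introduction and main result}

The purpose of this paper is to prove the main theorem of Ryszewska \cite[Theorem 1]{R} by an elementary compactness argument. That theorem identifies the mean-field limit of a non-conservative system of non-identical agents whose connections evolve together with their states.

For identical agents and Lipschitz kernels the mean-field limit is classical \cite{Dobrushin}, \cite{Sznitman}. Static networks with a prescribed limit are treated, among others, in \cite{KVM} and \cite{KX}. Jabin, Poyato and Soler \cite{JPS} assumed only that the weights are small and have bounded row and column sums. Since a direct passage to the limit in the Vlasov equation did not seem possible, they introduced a hierarchy of observables indexed by trees. Their method was carried over to non-conservative systems in \cite{GR} and then to adaptive weights in \cite{R}. Other results on adaptive networks, such as \cite{Ayi}, \cite{CP}, \cite{GKX}, \cite{Throm}, \cite{Zhou}, concern dense graphs or a prescribed limiting network. We know of no proof of the theorem below other than the one in \cite{R}.

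For $N\in\mathbb{N}$ and $t\in[0,t_*]$ we study the system
\begin{equation}\label{part}
\begin{aligned}
\partial_t X_i&=\sum_{k=1}^N w_{ik}K_1(X_i-X_k), & X_i(0)&=X_i^0,\\
\partial_t w_{ji}&=w_{ji}\Big[A-\sum_{k=1}^N w_{ik}K_2(X_i-X_k)\Big], & w_{ji}(0)&=w_{ji}^0,
\end{aligned}
\end{equation}
where $i,j=1,\dots,N$. The constant $A>0$ and the kernels are deterministic, while $X_i^0\in\R^d$ and $w^0_{ji}\ge0$ are random. The dependence on $N$ is mostly left out of the notation.

Our starting point is that agent $j$ feels the rest of the system only through its \emph{input} $\mu_j=\sum_i w_{ji}\delta_{X_i}$. The inputs solve a closed fixed point equation, and they are close to the solution $(\rho_j)$ of the same equation with averaged initial data. The curves $t\mapsto\rho_j(t)$ all lie in one compact metric space, which does not depend on $N$. We sort the agents according to these curves. The coefficients of the Vlasov equation then converge strongly in the label variable. For given coefficients the equation is linear, so weak$^*$ convergence of the solutions is enough.

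Several ingredients come from earlier work. The limiting equation, the function spaces and the approximate solutions $f^N$ of Section \ref{sec:approx} are those of \cite{R}. Section \ref{sec:prop} combines Dobrushin's argument \cite{Dobrushin}, for flows with a reaction term as in \cite[Section 2]{GR}, with the propagation of independence of \cite{JPS} and a partition argument of the kind used in \cite{Dudley}. Relabeling as a source of compactness is due to \cite[Lemma 5.7, Corollary 5.9]{JPS}, where it is applied to countably many functions built from the initial data. Our Lemma \ref{sort} is a discrete form of Skorokhod's representation theorem, and the reduction to the Cantor set is a known way to prove that theorem (see \cite{BBK} for a survey). What is new is to apply the relabeling to the whole trajectories of the inputs. This removes the observables, their hierarchy, the viscous regularization and the separate existence theory for the limiting equation. We do not recover the quantitative estimates proved along the way in \cite{R}, which are not part of its main theorem.

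The paper is arranged as follows. The assumptions and the main result are stated below. In Section \ref{sec:prop} we construct the curves $\rho_j$ and compare them with the inputs. In Section \ref{sec:limit} we sort the agents and pass to the limit. The Appendix contains the routine estimates on characteristics.

We assume that for every $N$
\begin{equation}\label{ind}
\text{the vectors } (X_i^0,w^0_{1i},\dots,w^0_{Ni}),\ i=1,\dots,N, \text{ are independent,}
\end{equation}
and that
\begin{equation}\label{asK}
K_1\in W^{1,\infty}(\R^d;\R^d),\qquad K_2\in W^{1,\infty}(\R^d;\R),\qquad K_2\ge0.
\end{equation}
For a constant $M$ independent of $N$, the initial weights satisfy
\begin{equation}\label{M}
\max_i\sum_j w^0_{ij}\le M,\qquad \max_j\sum_i w^0_{ij}\le M\qquad\text{almost surely,}
\end{equation}
\begin{equation}\label{small}
\kappa_N:=\frac1N\sum_{i=1}^N\E\max_j w^0_{ij}\to0\quad\text{as } N\to\infty.
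\end{equation}
Let $B=(W^{1,1}\cap W^{1,\infty})(\R^d)$, where $\norm{g}_B$ is the largest of the $L^1$ and $L^\infty$ norms of $g,\partial_1g,\dots,\partial_dg$. We assume that the measure $\E[w^0_{ji}\delta_{X_i^0}]$ has a density $g_{ij}\in B$ and that, for a constant $G>0$ independent of $N$,
\begin{equation}\label{asg}
\max_i\sum_j\norm{g_{ij}}_B\le G,\qquad \max_j\sum_i\norm{g_{ij}}_B\le G.
\end{equation}
Lastly,
\begin{equation}\label{mom}
M_1:=\sup_N\max_i\E|X_i^0|<\infty.
\end{equation}

\begin{remark}
The hypotheses of \cite[Theorem 1]{R} imply \eqref{ind}--\eqref{mom}. There one also requires $K_1\in W^{1,1}$, $K_2\in L^1$, bounded second moments, and a density $f_{X_i^0}\in B$ for $X_i^0$, in which case $g_{ij}(x)=f_{X_i^0}(x)\E[w^0_{ji}\,|\,X_i^0=x]$.
\end{remark}

We write $\M$ for the finite nonnegative Borel measures on $\R^d$ and $|\sigma|$ for the mass of $\sigma\in\M$, and we identify a measure with its density. The flat metric
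\[
d_F(\sigma,\sigma')=\sup\Big\{\Big|\int\phi\,d(\sigma-\sigma')\Big| : \norm{\phi}_{L^\infty}\le1,\ \Lip\phi\le1\Big\}
\]
is induced by a norm and metrizes weak convergence on $\M$. The symbols $\nabla$, $\divv$ and $*$ act in $x$. The space $\W(B)$ and weak solutions are defined in Section \ref{sec:spaces}.

\begin{theo}\label{main}
Assume \eqref{ind}--\eqref{mom} and let $(X_i,w_{ij})$ solve \eqref{part}. There is a nonnegative weak solution $f\in L^\infty((0,t_*);\W(B))$ of
\begin{equation}\label{vlasov}
\partial_tf(t,x,\xi,\eta)+\divv\big(f(t,x,\xi,\eta)V_1[f](t,x,\eta)\big)=f(t,x,\xi,\eta)\big(A-V_2[f](t,x,\eta)\big),
\end{equation}
where
\[
V_k[f](t,x,\eta)=\int_{\R^d}K_k(x-y)\int_0^1f(t,y,\eta,d\zeta)\,dy,\qquad k=1,2,
\]
such that, along a subsequence $N\to\infty$,
\begin{equation}\label{final}
\esssup_{0\le t\le t_*}\ \E\,d_F\Big(\int_0^1\!\!\int_0^1f(t,\cdot,\xi,d\eta)\,d\xi,\ \frac1N\sum_{i,j=1}^Nw_{ji}(t)\delta_{X_i(t)}\Big)\to0.
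\end{equation}
\end{theo}

\section{Propagation of independence}\label{sec:prop}

In this section we replace the random inputs by deterministic ones. The letter $C$ stands for constants depending only on $d,A,M,t_*$ and the $W^{1,\infty}$ norms of the kernels.

Let $\CC$ be the set of $d_F$-continuous curves $r:[0,t_*]\to\M$ with $|r(t)|\le Me^{At_*}$, equipped with the metric $d_\infty(r,q)=\max_td_F(r(t),q(t))$. An input $r\in\CC$ generates the fields
\[
v^r(t)=K_1*r(t),\qquad a^r(t)=A-K_2*r(t).
\]
By \eqref{asK} we have $a^r\le A$ and
\begin{equation}\label{fields}
\begin{gathered}
\norm{v^r(t)}_{W^{1,\infty}}+\norm{a^r(t)}_{W^{1,\infty}}\le C,\\
\norm{v^r(t)-v^q(s)}_{L^\infty}+\norm{a^r(t)-a^q(s)}_{L^\infty}\le C\,d_F(r(t),q(s)).
\end{gathered}
\end{equation}
Hence we can define the flow $\Phi^r_t(x)$ and the growth factor $m^r_t(x)$ by
\begin{equation}\label{char}
\partial_t\Phi^r_t=v^r(t,\Phi^r_t),\quad\Phi^r_0(x)=x,\qquad
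\partial_tm^r_t=a^r(t,\Phi^r_t)\,m^r_t,\quad m^r_0=1.
\end{equation}
They move a measure $\sigma\in\M$ to the measure $S^r_t\sigma$ given by
\[
\int\phi\,dS^r_t\sigma=\int\phi(\Phi^r_t(x))\,m^r_t(x)\,\sigma(dx).
\]

\begin{lemma}\label{flow}
There is a constant $C_0>0$, with the same dependence as $C$, such that for all $r,q\in\CC$, $\sigma\in\M$ and $s,t\in[0,t_*]$ the following hold.
\begin{enumerate}[\rm(a)]
\item $0<m^r_t\le e^{At}$ and $\int(1+|x|)\,dS^r_t\sigma\le C_0\int(1+|x|)\,d\sigma$.
\item $d_F(S^r_t\sigma,S^r_s\sigma)\le C_0|\sigma||t-s|$.
\item $d_F(S^r_t\sigma,S^q_t\sigma)\le C_0|\sigma|\int_0^td_F(r(\tau),q(\tau))\,d\tau$.
\item If $\lambda>0$ and $\norm{r(\tau)}_B\le\lambda e^{\lambda\tau}$ for all $\tau$, then $\norm{S^r_tg}_B\le C_0e^{\lambda t}\norm{g}_B$ for every nonnegative $g\in B$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Note that $C_0$ does not depend on $\lambda$.

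Let $\sigma=(\sigma_{ji})$ be an $N\times N$ matrix of measures in $\M$ such that every row and every column has total mass at most $M$. For $r,q\in\CC^N$ put
\[
(\Gamma_\sigma r)_j(t)=\sum_{i=1}^NS^{r_i}_t\sigma_{ji},\qquad
D_t(r,q)=\frac1N\sum_{j=1}^Nd_F(r_j(t),q_j(t)).
\]
By (a), (b) and the bound on the rows, $\Gamma_\sigma$ maps $\CC^N$ into itself. By (c) and the bound on the columns,
\begin{equation}\label{lip}
D_t(\Gamma_\sigma r,\Gamma_\sigma q)\le\frac{C_0}N\sum_{i,j}|\sigma_{ji}|\int_0^td_F(r_i(s),q_i(s))\,ds\le C_0M\int_0^tD_s(r,q)\,ds.
\end{equation}
From now on we use two such matrices, both admissible by \eqref{M}:
\[
\sigma_{ji}=w^0_{ji}\delta_{X_i^0},\qquad\bar\sigma_{ji}=\E\sigma_{ji}=g_{ij}.
\]

Almost surely, \eqref{part} has a unique solution on $[0,t_*]$, and $0\le w_{ji}(t)\le e^{At}w^0_{ji}$ (see the Appendix). So the inputs
\[
\mu_j(t)=\sum_{i=1}^Nw_{ji}(t)\delta_{X_i(t)}
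\]
belong to $\CC$. Comparing \eqref{part} with \eqref{char} gives $X_i(t)=\Phi^{\mu_i}_t(X_i^0)$ and $w_{ji}(t)=w^0_{ji}m^{\mu_i}_t(X_i^0)$. In other words,
\begin{equation}\label{fixmu}
\mu=\Gamma_\sigma\mu.
\end{equation}
The weighted empirical measure in \eqref{final} is $\frac1N\sum_j\mu_j(t)$.

Our auxiliary problem is \eqref{fixmu} with $\bar\sigma$ in place of $\sigma$. We solve it in a set which already contains all the bounds needed later. Fix $R=C_0M(1+M_1)$ and $\lambda=C_0G$, and let $Z$ be the set of $r\in\CC$ such that for all $s,t$
\begin{equation}\label{Z}
\int(1+|x|)\,r(t,dx)\le R,\qquad d_F(r(t),r(s))\le C_0M|t-s|,\qquad\norm{r(t)}_B\le\lambda e^{\lambda t}.
\end{equation}
This set does not depend on $N$, and it contains the zero curve.

\begin{lemma}\label{aux}
The space $(Z,d_\infty)$ is compact. For every $N$ there is a unique $\rho\in Z^N$ with $\rho=\Gamma_{\bar\sigma}\rho$.
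\end{lemma}

\begin{proof}
By Prokhorov's theorem, the first condition in \eqref{Z} confines $r(t)$ to a compact subset of $\M$. The second gives equicontinuity. All conditions defining $Z$ are closed, because moments are lower semicontinuous and balls of $B$ are closed under convergence in distributions. The Arzel\`a--Ascoli theorem shows that $Z$ is compact.

Let $b_{ji}$ be the essential supremum of $w^0_{ji}$. For fixed $j$ and $\ve>0$, the events $\{w^0_{ji}>b_{ji}-\ve\}$, $i=1,\dots,N$, have positive probability and are independent by \eqref{ind}. So they occur together with positive probability, and \eqref{M} yields $\sum_ib_{ji}\le M$. Therefore
\[
\sum_i\int(1+|x|)\,d\bar\sigma_{ji}\le\sum_ib_{ji}\,\E(1+|X_i^0|)\le M(1+M_1).
\]
Let $r\in Z^N$. The three conditions in \eqref{Z} for $(\Gamma_{\bar\sigma}r)_j$ follow by summing over $i$ the bounds (a), (b) and (d) of Lemma \ref{flow}, using the last estimate, \eqref{M} and \eqref{asg}, respectively. Thus $\Gamma_{\bar\sigma}$ maps $Z^N$ into itself. By \eqref{lip} it is a contraction with constant $1/2$ for the complete metric $\max_te^{-2C_0Mt}D_t$.
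\end{proof}

\begin{theo}\label{prob}
Under the assumptions of Theorem \ref{main}, $\sup_{0\le t\le t_*}\E D_t(\mu,\rho)\to0$ as $N\to\infty$.
\end{theo}

\begin{proof}
Let $\nu=\Gamma_\sigma\rho$. By \eqref{fixmu} and \eqref{lip},
\begin{equation}\label{split}
D_t(\mu,\rho)\le D_t(\Gamma_\sigma\mu,\Gamma_\sigma\rho)+D_t(\nu,\rho)\le C_0M\int_0^tD_s(\mu,\rho)\,ds+D_t(\nu,\rho).
\end{equation}
To estimate the last term, fix $t$ and $j$ and omit $t$ from the notation. We have
\[
\nu_j=\sum_i\bar w_{ji}\delta_{\bar X_i},\qquad\bar X_i=\Phi^{\rho_i}_t(X_i^0),\qquad\bar w_{ji}=w^0_{ji}\,m^{\rho_i}_t(X_i^0).
\]
Since $\rho$ is deterministic, the summands are independent and $\E\nu_j=(\Gamma_{\bar\sigma}\rho)_j=\rho_j$. Bounding the variance, we get for every Borel set $Q$
\begin{equation}\label{var}
\E|\nu_j(Q)-\rho_j(Q)|\le\Big(\sum_i\E\bar w_{ji}^2\Big)^{1/2}\le e^{At_*}\Big(M\,\E\max_iw^0_{ji}\Big)^{1/2}.
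\end{equation}
Given $\ve>0$, split the ball $\{|x|\le1/\ve\}$ into Borel sets $Q_1,\dots,Q_{n(\ve)}$ of diameter at most $\ve$, and pick $x_l\in Q_l$. A function $\phi$ with $\norm{\phi}_{L^\infty}\le1$ and $\Lip\phi\le1$ differs from $\sum_l\phi(x_l)\mI_{Q_l}$ by at most $\ve(1+|x|)$ on all of $\R^d$. Hence
\[
d_F(\nu_j,\rho_j)\le\ve\int(1+|x|)\,d(\nu_j+\rho_j)+\sum_{l=1}^{n(\ve)}|\nu_j(Q_l)-\rho_j(Q_l)|.
\]
Take expectations, use \eqref{Z} and \eqref{var}, and average over $j$ with Jensen's inequality. This bounds $\E D_t(\nu,\rho)$ uniformly in $t$. The function $t\mapsto\E D_t(\mu,\rho)$ is bounded and continuous, so \eqref{split} and Gr\"onwall's lemma give
\[
\sup_t\E D_t(\mu,\rho)\le e^{C_0Mt_*}\Big(2R\ve+n(\ve)\,e^{At_*}\sqrt{M\kappa_N}\Big).
\]
By \eqref{small}, the claim follows on letting $N\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Sorting of the agents and the mean-field limit}\label{sec:limit}

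It remains to find the limit of the deterministic curves $\frac1N\sum_j\rho_j$. We recall the functional setting, build solutions of \eqref{vlasov} from $\rho$, prove the sorting lemma, and then conclude.

\subsection{Function spaces}\label{sec:spaces}

The definitions are those of \cite[Sections 3.1 and 3.2]{R}. The map $g\mapsto(g,\nabla g)$ identifies $B$ with a weak$^*$ closed subspace of $(L^1\cap L^\infty)^{d+1}$, which is the dual of $(C_0+L^1)^{d+1}$. Hence $B=Y^*$, where $Y$ is a separable quotient of the latter space. Each $\phi\in C_0(\R^d)$ defines, through $g\mapsto\int\phi g\,dx$, an element of $Y$ of norm at most $\norm{\phi}_{L^\infty}$.

\begin{defi}
Let $L^1_\xi C_\eta=L^1((0,1)_\xi;C([0,1]_\eta;Y))$, and define $L^1_\eta C_\xi$ by exchanging the labels. Their sum, taken in $L^1((0,1)^2;Y)$, is normed by
\[
\norm{\psi}=\inf\big\{\norm{\psi_1}_{L^1_\xi C_\eta}+\norm{\psi_2}_{L^1_\eta C_\xi}:\psi=\psi_1+\psi_2\big\}.
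\]
The space $\W(B)$ is the dual of this sum, and $L^\infty((0,t_*);\W(B))$ is the dual of the separable space
\[
P=L^1\big((0,t_*);L^1_\xi C_\eta+L^1_\eta C_\xi\big).
\]
An element $f\in P^*$ is nonnegative if $\langle f,\psi\rangle\ge0$ for all nonnegative $\psi\in C_c([0,t_*]\times\R^d\times[0,1]^2)$.
\end{defi}

In particular, every $\psi\in L^1((0,t_*)\times(0,1)_\eta;C_0(\R^d\times[0,1]_\xi))$ belongs to $P$, and
\begin{equation}\label{Pnorm}
\norm{\psi}_P\le\int_0^{t_*}\!\!\int_0^1\sup_{x,\xi}|\psi(t,x,\xi,\eta)|\,d\eta\,dt.
\end{equation}
Restricting $f\in P^*$ to functions independent of $\eta$ gives its marginal $\rho_f(t,\xi)=\int_0^1f(t,\cdot,\xi,d\eta)$. This is the bounded, weak$^*$ measurable, $B$-valued function determined almost everywhere by
\begin{equation}\label{marg}
\langle f,\theta\phi\rangle=\int_0^{t_*}\!\!\int_0^1\theta(t,\xi)\int_{\R^d}\phi\,d\rho_f(t,\xi)\,d\xi\,dt
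\end{equation}
for $\theta=\theta(t,\xi)\in L^1$ and $\phi=\phi(x)\in C_c^\infty(\R^d)$. Thus $V_k[f](t,\cdot,\eta)=K_k*\rho_f(t,\eta)$.

\begin{defi}\label{weak}
Let $\mathcal D$ be the Banach space of functions of $(x,\xi,\eta)$ which belong to $C_0(\R^d\times[0,1]^2)$ together with their gradient in $x$. We call $f\in P^*$ a weak solution of \eqref{vlasov} if
\[
\langle f,\LL_f\vf\rangle=0,\qquad\text{where }\ \LL_f\vf=\partial_t\vf+\nabla\vf\cdot V_1[f]+\vf\,(A-V_2[f]),
\]
for every $\vf\in W^{1,\infty}((0,t_*);\mathcal D)$ with $\vf(0)=\vf(t_*)=0$.
\end{defi}

The fields $V_k[f]$ are bounded, measurable in $(t,\eta)$, Lipschitz in $x$ and independent of $\xi$. So $\LL_f\vf$ is a function of the type in \eqref{Pnorm}, and the pairing makes sense. It is the pairing used in \cite{R}, where integration against $f(t,x,\xi,d\eta)$ is extended from continuous integrands by continuity in $L^1_\eta$. Our class of test functions contains the one in \cite{R}.

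\subsection{Solutions of the limiting equation for finite $N$}\label{sec:approx}

Let $I_i=[\frac{i-1}N,\frac iN)$. With $\rho$ from Lemma \ref{aux}, set $f^j_i(t)=S^{\rho_i}_tg_{ij}$ and define
\[
f^N(t,x,\xi,\eta)=Nf^j_i(t,x),\qquad\rho^N(\xi)=\rho_j\in Z\qquad\text{for }\xi\in I_j,\ \eta\in I_i.
\]
We write $\rho^N(t,\xi)$ for the value of the curve $\rho^N(\xi)$ at time $t$. The function $f^N$ acts on $P$ by integration in $(t,\xi,\eta)$. This is legitimate because $f^j_i$ is bounded in $B$ and $d_F$-continuous by Lemma \ref{flow}, hence weak$^*$ continuous in $B$.

\begin{prop}\label{fN}
The function $f^N$ is a nonnegative weak solution of \eqref{vlasov}, its marginal is $\rho_{f^N}=\rho^N$, and $\norm{f^N}_{P^*}\le\lambda e^{\lambda t_*}$.
\end{prop}

\begin{proof}
Nonnegativity is clear. The norms of $f^N(t)$ as a functional on $L^1_\xi C_\eta$ and on $L^1_\eta C_\xi$ are at most $\max_j\sum_i\|f^j_i(t)\|_B$ and $\max_i\sum_j\|f^j_i(t)\|_B$, respectively. By Lemma \ref{flow}(d) and \eqref{asg}, both are at most $C_0Ge^{\lambda t}=\lambda e^{\lambda t}$. For $\xi\in I_j$ the marginal is $\sum_if^j_i=(\Gamma_{\bar\sigma}\rho)_j=\rho_j$.

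Consequently $V_1[f^N]=v^{\rho_i}$ and $A-V_2[f^N]=a^{\rho_i}$ for $\eta\in I_i$. For such $\eta$ and almost every $t$, \eqref{char} gives
\[
\frac{d}{dt}\Big[\vf(t,\Phi^{\rho_i}_t(x),\xi,\eta)\,m^{\rho_i}_t(x)\Big]=(\LL_{f^N}\vf)(t,\Phi^{\rho_i}_t(x),\xi,\eta)\,m^{\rho_i}_t(x).
\]
The bracket is Lipschitz in $t$ and vanishes at $0$ and $t_*$. Integrating against $Ng_{ij}(x)$ over $(0,t_*)\times\R^d\times I_j\times I_i$ and summing over $i,j$, we obtain $\langle f^N,\LL_{f^N}\vf\rangle=0$.
\end{proof}

\subsection{A sorting lemma}

We use two classical facts. By the Alexandroff--Hausdorff theorem, every nonempty compact metric space is a continuous image of the Cantor set (see \cite{Schoenfeld} for a short proof). By Helly's selection theorem, every uniformly bounded sequence of nondecreasing functions on an interval has a pointwise convergent subsequence.

\begin{lemma}\label{sort}
Let $Z$ be a compact metric space and let $z^N_1,\dots,z^N_N\in Z$ for each $N$. These lists can be reordered so that the step functions $z^N$, equal to $z^N_i$ on $I_i$, converge pointwise on $[0,1)$ along a subsequence. The limit is a Borel map into $Z$.
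\end{lemma}

\begin{proof}
Let $\pi$ be a continuous map of the Cantor set $\mathfrak C\subset[0,1]$ onto $Z$. Choose $c^N_i\in\pi^{-1}(z^N_i)$ and reorder each list so that $c^N_1\le\dots\le c^N_N$. The corresponding step functions $c^N$ are nondecreasing, so a subsequence converges pointwise to a nondecreasing function $c$. Its values lie in the closed set $\mathfrak C$, and $z^N=\pi\circ c^N\to\pi\circ c$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{sort} to $\rho_1,\dots,\rho_N\in Z$ and renumber the agents accordingly, permuting both indices of $w_{ij}$. The permutation is deterministic. It changes neither the assumptions nor the weighted empirical measure, and it permutes the fixed point $\rho$ in the same way. By bounded convergence we obtain a subsequence and a Borel map $\rho^\infty:[0,1)\to Z$ such that
\begin{equation}\label{strong}
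\ve_N:=\int_0^1d_\infty\big(\rho^N(\xi),\rho^\infty(\xi)\big)\,d\xi\to0.
\end{equation}
Since $P$ is separable, Proposition \ref{fN} and the Banach--Alaoglu theorem give a further subsequence along which $f^N\overset{*}{\rightharpoonup}f$ in $P^*=L^\infty((0,t_*);\W(B))$. The limit $f$ is nonnegative.

We first identify its marginal. Write \eqref{marg} for $f^N$ with a bounded $\theta$, and let $N\to\infty$. The left side converges by weak$^*$ convergence, and the right side by \eqref{strong}. Letting $\phi$ run over a countable set dense in $C_0(\R^d)$, we find that
\begin{equation}\label{ident}
\rho_f(t,\xi)=\rho^\infty(t,\xi)\qquad\text{for almost all }(t,\xi).
\end{equation}

Next let $\vf$ be a test function. By \eqref{ident} and \eqref{fields}, for $k=1,2$ and almost all $(t,\eta)$,
\[
\sup_x\big|V_k[f^N](t,x,\eta)-V_k[f](t,x,\eta)\big|\le C\,d_\infty\big(\rho^N(\eta),\rho^\infty(\eta)\big).
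\]
Hence \eqref{Pnorm} gives $\|\LL_{f^N}\vf-\LL_f\vf\|_P\le C\ve_N\sup_t\norm{\vf(t)}_{\mathcal D}$. Since $\langle f^N,\LL_{f^N}\vf\rangle=0$,
\[
\langle f,\LL_f\vf\rangle=\langle f-f^N,\LL_f\vf\rangle+\langle f^N,\LL_f\vf-\LL_{f^N}\vf\rangle.
\]
The first term tends to zero by weak$^*$ convergence, and the second because $f^N$ is bounded in $P^*$ and $\ve_N\to0$. So $f$ is a weak solution of \eqref{vlasov}.

Finally, $\frac1N\sum_j\rho_j(t)=\int_0^1\rho^N(t,\xi)\,d\xi$. By \eqref{ident} and the triangle inequality, for almost every $t$,
\[
\E\,d_F\Big(\int_0^1\rho_f(t,\xi)\,d\xi,\ \frac1N\sum_{j=1}^N\mu_j(t)\Big)\le\ve_N+\sup_s\E D_s(\mu,\rho).
\]
The right side tends to zero by \eqref{strong} and Theorem \ref{prob}. This is \eqref{final}.
\end{proof}

\begin{remark}
The proof also identifies the initial value of $f$. The relabeled data $f^N(0)$ are bounded in $\W(B)$, so we may assume that they converge weakly$^*$ to some $f^0$. If we drop the condition $\vf(0)=0$, the computation in Proposition \ref{fN} gives $\langle f^N,\LL_{f^N}\vf\rangle=-\langle f^N(0),\vf(0)\rangle$. The same passage to the limit yields $\langle f,\LL_f\vf\rangle=-\langle f^0,\vf(0)\rangle$.
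\end{remark}

\section{Appendix}

\subsection{Solvability of the particle system}

Fix initial data satisfying \eqref{M}. The right side of \eqref{part} is locally Lipschitz, so there is a unique local solution. Each $w_{ji}(t)$ is $w^0_{ji}$ times an exponential and is therefore nonnegative. Since $K_2\ge0$, it follows that $w_{ji}(t)\le e^{At}w^0_{ji}$, and then $|\partial_tX_i|\le Me^{At}\norm{K_1}_{L^\infty}$. So the solution exists on $[0,t_*]$. It depends continuously on the data and is thus measurable. In \cite{R} the system is solved in the class of $C^1$ curves of integrable random variables. By Fubini's theorem such a solution has a version which satisfies the time-integrated system almost surely, so it agrees with ours.

\subsection{Proof of Lemma \ref{flow}}

By \eqref{fields}, \eqref{char} and $a^r\le A$, we have $0<m^r_t\le e^{At}$ and $|\partial_t\Phi^r_t|+|\partial_tm^r_t|\le C$. In particular $|\Phi^r_t(x)|\le|x|+C$, which gives (a). If $\norm{\phi}_{L^\infty}\le1$ and $\Lip\phi\le1$, then
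\[
\big|\phi(\Phi^r_t)m^r_t-\phi(\Phi^q_s)m^q_s\big|\le e^{At_*}|\Phi^r_t-\Phi^q_s|+|m^r_t-m^q_s|.
\]
Taking $q=r$ and integrating against $\sigma$ proves (b). For (c), take $s=t$ and note that $u(t)=|\Phi^r_t(x)-\Phi^q_t(x)|+|m^r_t(x)-m^q_t(x)|$ satisfies, by \eqref{fields},
\[
u(t)\le C\int_0^t\big(u(\tau)+d_F(r(\tau),q(\tau))\big)\,d\tau.
\]
Gr\"onwall's lemma gives $u(t)\le C\int_0^td_F(r(\tau),q(\tau))\,d\tau$, and (c) follows.

For (d), we put one derivative on each factor of the convolution:
\[
\norm{\nabla^2v^r(\tau)}_{L^\infty}\le C\norm{\nabla K_1}_{L^\infty}\norm{\nabla r(\tau)}_{L^1}\le C\lambda e^{\lambda\tau}.
\]
Thus $\nabla v^r$ is a uniform limit of difference quotients of $v^r$, and so it is continuous in $(\tau,x)$. It follows that $\Phi^r_t$ is a $C^1$ diffeomorphism. By \eqref{fields}, both $\Phi^r_t$ and its inverse have Lipschitz constant at most $C$, whatever the value of $\lambda$. Liouville's formula for the Jacobian and a change of variables give
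\[
S^r_tg=(g\,e^h)\circ(\Phi^r_t)^{-1},\qquad h(x)=\int_0^t(a^r-\divv v^r)(\tau,\Phi^r_\tau(x))\,d\tau.
\]
Here $|h|\le C$ and $\Lip h\le C\int_0^t(1+\lambda e^{\lambda\tau})\,d\tau\le Ce^{\lambda t}$. By the chain rule,
\[
|S^r_tg|+|\nabla S^r_tg|\le Ce^{\lambda t}\,(|g|+|\nabla g|)\circ(\Phi^r_t)^{-1}\qquad\text{almost everywhere.}
\]
The Jacobian of $\Phi^r_t$ is at most $C$, so taking $L^1$ and $L^\infty$ norms proves (d).\hfill$\square$

\end{document}
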